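# Surface Stokes Flow on Polyhedra: A Babuška-Type Paradox and the Sharp Geometric Error via a Vertex Drag Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error made when the Stokes problem on a smooth closed surface is replaced by the same problem on an approximating polyhedron. In contrast with the Laplace–Beltrami equation, the exact polyhedral solutions fail to converge to the smooth solution, however the polyhedra are chosen. For shape-regular inscribed polyhedra, their limits solve a Stokes problem with an additional drag. Its coefficient is the limiting density of the absolute angle defects.

The main result is a quantitative law covering both the exact problem and its stabilized Morley discretizations. On a polyhedron with faces of size $h$, a vertex of defect $\delta$ that is resolved to scale $\varepsilon$ exerts the drag $|\delta|\tanh\big(\frac{|\delta|}{2\pi}\log\frac h\varepsilon\big)$. With this drag added, the smooth problem predicts the computed velocity to $O(h^2)$, uniformly in $\varepsilon$. We deduce a necessary and sufficient condition for convergence, and a corrected scheme that is of second order on every admissible refinement. We also show that $h^{3/2}$ is the sharp tolerance for the positions of the vertices.

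## 1. Introduction

Slow incompressible flow in a film or membrane is modelled by the surface Stokes equations [1]. On a smooth closed surface $\gamma\subset\mathbb R^3$ they read
$$
-\mathbf P\operatorname{div}\mathrm E(u)+u+\nabla p=f,\qquad \operatorname{div}u=0, \tag{1.1}
$$
where $u$ is tangential and $\mathrm E(u)$ is its strain rate. A computation usually starts by replacing $\gamma$ with a polyhedron $\Gamma_h$ whose faces have size $h$. For the Laplace–Beltrami equation this step is harmless. The exact solutions on $\Gamma_h$ and $\gamma$ differ by $O(h^2)$ [2], and uniform convergence of positions and normals suffices for convergence [3]. The geometric error can therefore be bounded independently of the finite element space.

No such principle is available for (1.1). A continuous tangential field on a polyhedron must vanish at every curved vertex [4], so tangential and stream-function methods are nonconforming. The existing error estimates [5–9] concern spaces of fixed degree on the mesh that defines the surface. Wu and Zhou [10] recently proved that an intrinsic stabilized Morley method on that mesh gives a second-order velocity. Their proof rests on an integral cancellation in the error of the normal, and they name discrete curvature as the next quantity to be understood. Related cancellations are studied in [11].

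These results leave open whether the polyhedron itself carries the right flow, and what its curvature does to the solution. We answer both questions. Let $\delta_v$ be the angle defect at a vertex $v$ of $\Gamma_h$. Apply the method of [10] on a refinement of the flat faces that has mesh size $\varepsilon_v$ at $v$, and let $\varepsilon_v=0$ stand for the exact solution on $\Gamma_h$. Put
$$
\kappa_v=|\delta_v|\tanh\Big(\frac{|\delta_v|}{2\pi}\log\frac h{\varepsilon_v}\Big),\qquad\text{with }\kappa_v=|\delta_v|\text{ if }\varepsilon_v=0. \tag{1.2}
$$
The main result (Theorem 5.2) says that, up to $O(h^2)$ in $L^2$, the computed velocity solves
$$
-\mathbf P\operatorname{div}\mathrm E(u)+(1+m_h)u+\nabla p=f,\qquad \operatorname{div}u=0\quad\text{on }\gamma, \tag{1.3}
$$
where $m_h$ spreads the mass $\kappa_v$ over a small disc around each vertex. Without refinement, this recovers the velocity estimate of [10]. In general it has four consequences.

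- The exact polyhedral flows tend, along subsequences, to solutions of (1.3) with a drag at least $|K|$, where $K$ is the Gaussian curvature. On convex polyhedra approaching the unit sphere, a rigid rotation comes out at half its correct speed.
- If $\varepsilon_v\eqsim\varepsilon$, the method converges if and only if $h^2\log(h/\varepsilon)\to0$.
- Subtracting the drag gives an intrinsic scheme of second order, uniformly in the refinement.
- The unrefined method tolerates errors $o(h^{3/2})$ in the vertex positions. Larger errors can drive the computed velocity to zero.

A separate argument shows that no choice of polyhedra avoids the failure of the exact solutions (Theorem 6.1).

The phenomenon is an analogue, on surfaces without boundary, of Babuška's paradox for plates on polygons [12, 13]. The drag is a "strange term" in the sense of Cioranescu and Murat [14], and we use their idea of oscillating test functions; see [15] for the Stokes equations in perforated domains. A vertex acts on tangent vectors like an Aharonov–Bohm flux. For scalar magnetic operators, a Hardy inequality [16], an energy shift caused by many weak fluxes [17], and a crossover at exponentially small core radii [18] are known. Dissipation caused by smooth curvature was observed numerically in [19]. Lemma 2.1 is a form of Cheeger's Bochner argument on polyhedra [20], and Step 4 of Theorem 3.4 uses an intrinsic version of the cancellation of [10]. To our knowledge, the paradox for surface flow, its limit equation and the uniform error estimate are new.

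Section 2 fixes the setting. Section 3 computes the drag of a vertex and proves the geometric consistency estimates. Section 4 supplies the finite element tools, and Section 5 proves the main theorem and its consequences. Section 6 treats examples and sharpness, and Section 7 concludes.

The constants hidden in $\lesssim$, $\eqsim$ and $O(\cdot)$ depend only on $\gamma$ and on the mesh constants introduced below. They never depend on $h$ or on the $\varepsilon_v$. We take $h$ sufficiently small throughout.

## 2. Notation and preliminaries

### 2.1. Differential operators and function spaces

The surface $\gamma$ is smooth, closed and connected. It has metric $g$, unit normal $\nu$, tangential projection $\mathbf P$ and closest point projection $\mathbf p$. We write $\nabla$ for the covariant derivative and $\operatorname{dev}$ for the trace-free part of a symmetric tensor, and we set
$$
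\operatorname{curl}\psi=\nu\times\nabla\psi,\qquad \mathrm H\psi=\operatorname{dev}\nabla^2\psi,\qquad b(A,A')=(\operatorname{dev}A,\operatorname{dev}A').
$$
Unlabelled norms and inner products are those of $L^2$.

Every divergence-free field is the curl of a stream function, provided that in positive genus stream functions may be multivalued with constant periods. We adopt this convention in all spaces of stream functions, and we work modulo constants. Only derivatives and jumps of stream functions enter the problem.

### 2.2. Surface Stokes problem with drag

One has $\mathrm E(\operatorname{curl}\phi):\mathrm E(\operatorname{curl}\psi)=\mathrm H\phi:\mathrm H\psi$. For $0\le m\in L^\infty(\gamma)$, the weak form of (1.3) with drag $m$ is therefore to find $\phi^m\in H^2(\gamma)$ such that
$$
(\mathrm H\phi^m,\mathrm H\psi)+((1+m)\nabla\phi^m,\nabla\psi)=(f,\operatorname{curl}\psi)\qquad\forall\psi\in H^2(\gamma). \tag{2.1}
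$$
We put $S^mf=\operatorname{curl}\phi^m$ and $S=S^0$. The operator $S^m$ is self-adjoint on tangential $L^2$ fields, and its norm is at most one. Bochner's formula gives
$$
\|\mathrm H\psi\|^2=\tfrac12\|\Delta\psi\|^2-\int_\gamma K|\nabla\psi|^2 . \tag{2.2}
$$
By (2.1) and (2.2), $\Delta^2\phi^m$ is the divergence of an $L^2$ field. Elliptic regularity then yields
$$
\|S^mf\|_{H^2}\lesssim(1+\|m\|_\infty)\|f\|. \tag{2.3}
$$

### 2.3. Discretization

Let $\Gamma_h$ be a polyhedral surface with shape-regular, quasi-uniform triangular faces of diameter at most $h$, such that $\mathbf p:\Gamma_h\to\gamma$ is bijective. We assume that its vertices lie within distance $O(h\sqrt\eta)$ of $\gamma$, where $h^2\le\eta\le h$. We put $\tau=\eta/h$, so that
$$
h\le\tau\le1,\qquad \eta\le\tau^2 .
$$
**The standard case, which includes inscribed polyhedra, is $\eta=h^2$ and $\tau=h$.** Larger values of $\eta$ are used only in Section 6.3. The normal $\nu_h$ of $\Gamma_h$ and the projection satisfy
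$$
|\nu_h-\nu\circ\mathbf p|\lesssim\sqrt\eta,\qquad D\mathbf p=\mathbf P+O(\eta). \tag{2.4}
$$
Thus $\mathbf p$ changes lengths by a factor $1+O(\eta)$. For a tangential field $f$ on $\gamma$, we denote by $f^e$ the part of $f\circ\mathbf p$ tangent to $\Gamma_h$.

Let $\mathcal V$ be the set of vertices of $\Gamma_h$, and let $\delta_v$ be $2\pi$ minus the sum of the angles at $v$. Unfolding across the edges makes $\Gamma_h\setminus\mathcal V$ a smooth flat surface. Its metric and operators carry a hat: $\hat g$, $\hat\nabla$, $\hat\Delta$, $\hat{\mathrm H}$, $\hat b$.

The space $H^2(\Gamma_h)$ consists of the functions in $H^1(\Gamma_h)$ whose Hessian on this flat surface is square integrable. These are the continuous, facewise $H^2$ functions whose conormal derivatives match across the edges. Their curls are the divergence-free velocities with square-integrable covariant derivative.

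**Lemma 2.1 (polyhedral Bochner identity).** *On any closed polyhedral surface $\Gamma$, every $\psi\in H^2(\Gamma)$ satisfies*
$$
\|\hat{\mathrm H}\psi\|^2=\tfrac12\|\hat\nabla^2\psi\|^2=\tfrac12\|\hat\Delta\psi\|^2 .
$$

*Proof.* Put $G=\hat\nabla\psi$ and remove a small disc around each vertex. The integral of $(\hat\Delta\psi)^2-|\hat\nabla^2\psi|^2$ over the rest equals, up to sign, the sum of the integrals $\oint G\times\hat\nabla_{\rm tan}G$ over the boundary circles.

Consider a circle of radius $r$. If its holonomy is nontrivial, then $\oint|G|^2\le C_vr^2\oint|\hat\nabla_{\rm tan}G|^2$. If its holonomy is trivial, the same holds after subtracting a parallel field from $G$, and this does not change the boundary integral. In both cases the boundary integral is at most $C_v'\,r\oint|\hat\nabla^2\psi|^2$. This tends to zero along a sequence of radii. Finally, use $|\hat\nabla^2\psi|^2=|\hat{\mathrm H}\psi|^2+\frac12(\hat\Delta\psi)^2$. ∎

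Let $\mathcal T$ be a conforming, shape-regular triangulation that refines the faces of $\Gamma_h$. No new point is moved to $\gamma$. Let $h_T$ be the diameter of $T\in\mathcal T$, and let $\varepsilon_v$ be the largest diameter of an element containing $v\in\mathcal V$. We call $\mathcal T$ *admissible* if, for a fixed constant $C_0$,
$$
\sum_{T\subset\operatorname{star}(v)}\Big(\frac{h_T}{h_T+\operatorname{dist}(T,v)}\Big)^4\le C_0\qquad\forall v\in\mathcal V. \tag{2.5}
$$
Here $\operatorname{star}(v)$ is the union of the faces of $\Gamma_h$ at $v$. All quasi-uniform refinements are admissible, including the unrefined mesh.

The Morley space $V$ consists of the piecewise quadratics on $\mathcal T$ whose vertex values and edge means of the conormal derivative are single-valued. The method of [10] seeks $\phi_h\in V$ such that
$$
a_h(\phi_h,\psi)=(f_h,\operatorname{curl}\psi)_{\Gamma_h}\qquad\forall\psi\in V, \tag{2.6}
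$$
where derivatives are taken elementwise and
$$
a_h(\phi,\psi)=\hat b(\hat\nabla^2\phi,\hat\nabla^2\psi)+(\hat\nabla\phi,\hat\nabla\psi)_{\Gamma_h}+s_h(\phi,\psi),\qquad s_h(\phi,\psi)=\sum_e h_e^{-3}\int_e[\phi][\psi].
$$
The sum runs over the edges of $\mathcal T$, and $h_e$ is the length of $e$.

We treat at the same time the **exact case**, in which $V=H^2(\Gamma_h)$, $s_h=0$ and $\varepsilon_v=0$. It is well posed by Lemma 2.1. In both cases we write $|||\psi|||^2=a_h(\psi,\psi)$ and $S_hf_h=\operatorname{curl}\phi_h$. The operator $S_h$ is self-adjoint, with norm at most one.

Let $d$ be the distance to $\mathcal V$. We use the two weights
$$
\omega=\min\{1,d/h\},\qquad \lambda|_T=\min\{1,d/h_T\},
$$
with $\lambda=1$ in the exact case. They satisfy $\omega\le\lambda\le1$ and $\eta/d\eqsim\tau/\omega$. Moreover, $\int\omega^{-a}\lesssim1$ for each fixed $a<2$, and $\#\mathcal V\lesssim h^{-2}$.

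## 3. A geometric estimate at the vertices

We first identify the two surfaces in such a way that only the vertices remain singular. We then solve the problem near one vertex explicitly. Theorem 3.4 assembles these local solutions and is the basis of the error analysis.

### 3.1. Identification of the two surfaces

Put $\rho=c_0h$, where $c_0$ is a small fixed constant, and put $\mu_v=2\pi/(2\pi-\delta_v)$.

**Lemma 3.1 (smooth identification).** *We have $|\delta_v|\lesssim\eta$. There is a bi-Lipschitz homeomorphism $F:\Gamma_h\to\gamma$, smooth off $\mathcal V$, such that*
$$
|F-\mathbf p|\lesssim h\eta,\qquad|DF-D\mathbf p|\lesssim\eta .
$$
*When $F$ is used to identify $\Gamma_h$ with $\gamma$, the following hold.*

(a) *The tensor $k=\hat g-g$ satisfies $|k|\lesssim\eta$ and $|\nabla k|\lesssim\eta/d$.*

(b) *The geodesic discs $D_v$ of radius $\rho$ about the vertices are disjoint. In normal coordinates $x=r(\cos\vartheta,\sin\vartheta)$ of $g$ on $D_v$, we have $\hat g=dr^2+\mu_v^{-2}r^2d\vartheta^2$.*

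(c) *For $\chi\in C^1(\gamma)$, we have $\big|\sum_v\delta_v\chi(v)-\int_\gamma K\chi\big|\lesssim\tau\|\chi\|_{C^1}$.*

*Proof.* *Step 1 (local maps).* Fix $v$ and use normal coordinates at $\mathbf p(v)$. By (2.4), on each face at $v$ the differential of $\mathbf p$ is within $O(\eta)$ of a constant isometry. The images of these faces tile a neighborhood of the origin, so their angles add up to $2\pi$. Hence $|\delta_v|\lesssim\eta$.

On $\operatorname{star}(v)$, let $r$ be the radius and let $\vartheta$ be $\mu_v$ times the polar angle. Define
$$
F_v=\exp_{\mathbf p(v)}(r\cos\vartheta,r\sin\vartheta),
$$
with the axes aligned with the image of one edge. Passing from face to face around $v$ gives $|DF_v-D\mathbf p|\lesssim\eta$, and hence $|F_v-\mathbf p|\lesssim h\eta$. The covariant Hessian of the map $F_v$ is $O(\eta/r+h)=O(\eta/r)$.

*Step 2 (gluing).* Take a smooth partition of unity $\varphi_v$ subordinate to the open stars, with $|\hat\nabla^i\varphi_v|\lesssim h^{-i}$ for $i\le2$ and $\varphi_v=1$ for $r\le2\rho$. Set $F=\mathbf p(\sum_v\varphi_vF_v)$.

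Where two supports overlap, the derivatives of $F_v-F_{v'}$ of orders $0,1,2$ are $O(h\eta)$, $O(\eta)$ and $O(\eta/h)$. For order two, note that the normal part of $D^2F_v$ is the second fundamental form of $\gamma$ evaluated on $DF_v$. Thus $F$ inherits the bounds of Step 1.

The map $F\circ\mathbf p^{-1}$ differs from the identity by a map with Lipschitz constant $O(\eta)$. It is therefore injective, and it is onto by invariance of domain. This proves (a) and (b).

*Step 3 (curvature).* Localize $\chi$, and orthonormalize a fixed smooth frame with respect to $g$ and to $\hat g$. By Gauss–Bonnet, the exterior derivatives of the two connection forms are $K\,dA$ and the sum of the point masses $\delta_v$. The forms differ by $O(\eta/d)$, which has integral $O(\tau)$. This proves (c). ∎

We use this identification from now on. The formula for the difference of two Levi-Civita connections gives
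$$
\hat\nabla^2\psi=\nabla^2\psi-\mathcal L(\nabla k,\nabla\psi)+O(\eta\tau\omega^{-1}|\nabla\psi|), \tag{3.1}
$$
where
$$
\mathcal L_{ij}=\tfrac12(\nabla_ik_{jl}+\nabla_jk_{il}-\nabla_lk_{ij})\nabla^l\psi=O(\tau\omega^{-1}|\nabla\psi|).
$$
Changing the metric in an $L^2$ pairing costs a relative error $O(\eta)$. In particular,
$$
|\hat b(A,A')-b(A,A')|\lesssim\eta\int|A||A'|. \tag{3.2}
$$
The drag coefficient in (1.3) is defined by
$$
m_h=\sum_v\frac{\kappa_v}{\pi\rho^2}\,\mathbf 1_{D_v}. \tag{3.3}
$$
We assume $\|m_h\|_\infty\lesssim1$. This is automatic in the standard case. It is also automatic for every $\eta$ when $\varepsilon_v\eqsim h$.

### 3.2. A weighted Korn inequality

Hardy's inequality along the rays of the discs $D_v$ gives, for tensor fields and for either connection,
$$
\|\omega^{-1/2}A\|\lesssim\|A\|+h\|\omega^{1/2}\nabla A\|. \tag{3.4}
$$
Let $W$ be the space of $\psi\in H^1(\gamma)$ that are locally $H^2$ off $\mathcal V$ and satisfy $\omega^{1/2}\nabla^2\psi\in L^2$. By (3.1) and (3.4), one may equally use $\hat\nabla^2$ in this definition. Thus $H^2(\Gamma_h)\subset W$.

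For $\psi\in W$, Hölder's inequality shows that $\nabla^2\psi$ and $\nabla\psi/d$ lie in $L^{5/4}$. The vertices are therefore removable, and $W\subset W^{2,5/4}(\gamma)$. Put
$$
N(\psi)=\|\lambda^{1/2}\hat{\mathrm H}\psi\|+\|\nabla\psi\|.
$$

**Lemma 3.2 (weighted Korn inequality).** *For $\psi\in W$,*
$$
\|\omega^{1/2}\nabla^2\psi\|+\|\omega^{-1/2}\nabla\psi\|\lesssim N(\psi).
$$

*Proof.* The weight $\omega$ belongs to the Muckenhoupt class $A_2$, uniformly in $h$. Indeed, on balls of radius much smaller than $h$ it is comparable to a multiple of the distance from a single point. On larger balls the averages of $\omega$ and $\omega^{-1}$ are bounded.

Calderón–Zygmund operators are bounded on $L^2$ with an $A_2$ weight, with norm controlled by the $A_2$ constant [21]. In a conformal chart, the $\bar\partial$-derivative of the vector field $\nabla\psi$ has modulus comparable to $|\mathrm H\psi|$. Apply the weighted bound to the Beurling transform, which maps $\bar\partial$-derivatives to $\partial$-derivatives, using a fixed atlas and partition of unity. This gives
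$$
\|\omega^{1/2}\nabla^2\psi\|\lesssim\|\omega^{1/2}\mathrm H\psi\|+\|\nabla\psi\|.
$$
By (3.1) and (3.4),
$$
\|\omega^{1/2}(\mathrm H\psi-\hat{\mathrm H}\psi)\|\lesssim\eta\|\omega^{1/2}\nabla^2\psi\|+\tau\|\omega^{-1/2}\nabla\psi\|\lesssim\eta\|\omega^{1/2}\nabla^2\psi\|+\|\nabla\psi\|.
$$
Absorb the term containing $\eta$, and apply (3.4) once more. ∎

### 3.3. The drag of one vertex

Fix $v$ and drop the index. Put $\beta=\mu-1=\delta/(2\pi-\delta)$ and $s=c_1\varepsilon$. The constant $c_1$ is so small that $4s\le\rho/2$ and the disc $r\le4s$ lies in the elements containing $v$. A prime denotes differentiation with respect to $t=\log r$.

For $s>0$, define
$$
y(r)=\frac{\cosh(\beta\log(r/s))}{\cosh(\beta\log(\rho/s))}\quad(s\le r\le\rho),\qquad y(r)=y(s)\quad(r\le s).
$$
For $s=0$, define $y=(r/\rho)^{|\beta|}$. In both cases $y''=\beta^2y$ for $r>s$, and
$$
|y'|\le|\beta|y,\qquad0\le1-y\le|\beta|\log(\rho/r). \tag{3.5}
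$$
For a vector $\mathbf q$ with $|\mathbf q|\lesssim1$, put $\Psi=y(r)\,\mathbf q\cdot x$. In the orthonormal polar frame of $\hat g$, the entries of $r\hat\nabla^2\Psi$ are bounded multiples of $y'$, $y''$ and $(\mu^2-1)y$. Hence
$$
|\hat\nabla^2\Psi|\lesssim|\beta|y/r,\qquad|\hat\nabla^3\Psi|\lesssim|\beta|y/r^2, \tag{3.6}
$$
the second bound holding for $r>s$.

Let $\chi$ be a radial cutoff that equals one for $r\le\rho/2$ and vanishes for $r\ge\rho$. Let $\zeta$ be the product of $\chi$ and a cutoff that vanishes for $r\le2s$ and equals one for $r\ge4s$. If $s=0$, take $\zeta=\chi$. All cutoffs are smooth, with bounded derivatives in $t$.

Finally, write $\mathbf e=(\cos\vartheta,\sin\vartheta)$, let $\nabla_x$ be the coordinate gradient, and put
$$
z_\psi(r)=\frac1{\pi r}\int_0^{2\pi}\psi\,\mathbf e\,d\vartheta=\frac1{\pi r^2}\int_{|x|<r}\nabla_x\psi\,dx .
$$

**Lemma 3.3 (vertex drag).** *With integrals taken in the metric $\hat g$,*
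$$
\int_D\zeta^2|\hat{\mathrm H}\Psi|^2=\kappa|\mathbf q|^2+O(\eta^2). \tag{3.7}
$$
*Moreover, for $\psi\in W$ with $N(\psi)<\infty$,*
$$
\Big|\int_D\zeta\,\hat{\mathrm H}\Psi:\hat{\mathrm H}\psi-\kappa\,\mathbf q\cdot z_\psi(\rho)\Big|\lesssim\eta\|\lambda^{1/2}\hat{\mathrm H}\psi\|_D+\eta^2|z_\psi(\rho)|. \tag{3.8}
$$

*Proof.* *Step 1 (the first angular mode).* In polar coordinates $|\hat{\mathrm H}\psi|^2=\frac12H_1^2+2H_2^2$, where
$$
H_1=\psi_{rr}-r^{-1}\psi_r-\mu^2r^{-2}\psi_{\vartheta\vartheta},\qquad H_2=\mu\,(r^{-1}\psi_\vartheta)_r .
$$
The area element is $\mu^{-1}r^2\,dt\,d\vartheta$, and different angular modes are orthogonal. The first mode of $\psi$ is $r\,z\cdot\mathbf e$, where $z=z_\psi$. With $\alpha=\mu^2-1=\beta(\mu+1)$, this mode has
$$
rH_1=(z''+\alpha z)\cdot\mathbf e,\qquad rH_2=\mu\,z'\cdot\partial_\vartheta\mathbf e .
$$
On any annulus $A=\{R<r<2R\}\subset D$, the norms of $z'$ and $z''+\alpha z$ in $L^2(dt)$ are therefore $O(\|\hat{\mathrm H}\psi\|_A)$. Integrate $z''+\alpha z$ against a bump function and move one derivative onto the bump. This bounds a weighted mean of $\alpha z$, and so
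$$
\|z'\|_{L^2(dt)}+|\beta|\sup|z|\lesssim\|\hat{\mathrm H}\psi\|_A\quad\text{on }A. \tag{3.9}
$$

*Step 2 (an exact derivative).* For $r>s$ we have $y''+\alpha y=2\beta\mu y$. After integration in $\vartheta$, the density of $\hat{\mathrm H}\Psi:\hat{\mathrm H}\psi$ with respect to $dt$ is
$$
\pi\,\mathbf q\cdot\big(\beta y(z''+\alpha z)+2\mu y'z'\big)=\pi\,\mathbf q\cdot\big(\beta yz'+(\mu+1)y'z\big)'. \tag{3.10}
$$
We also have
$$
2\pi y'(\rho)=2\pi|\beta|\tanh\big(|\beta|\log(\rho/s)\big)=\kappa+O(\eta^2). \tag{3.11}
$$
Here we used $2\pi\beta=\delta(1+O(\eta))$, the relation $\log(\rho/s)=\log(h/\varepsilon)+O(1)$, and the boundedness of $(1+a)\tanh'a$ for $a\ge0$. For $s=0$, the hyperbolic tangent is replaced by one.

Taking $z=y\mathbf q$ in (3.10) gives
$$
\int_{s<r<\rho}|\hat{\mathrm H}\Psi|^2=2\pi\mu\,y'(\rho)|\mathbf q|^2 .
$$
By (3.6), the parts of this annulus where $\zeta\ne1$ contribute $O(\eta^2)$. This proves (3.7).

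*Step 3 (the force).* Suppose $s>0$. By (3.10), the integral in (3.8) equals
$$
-\pi\int\zeta'\,\mathbf q\cdot\big(\beta yz'+(\mu+1)y'z\big)\,dt .
$$
On the outer annulus $\rho/2<r<\rho$, we have $\int\zeta'\,dt=-1$ and $y'=y'(\rho)+O(\beta^2)$. By (3.9) and (3.11), this annulus contributes $\kappa\,\mathbf q\cdot z(\rho)$, up to the error in (3.8).

On the inner annulus $A=\{2s<r<4s\}$, we have $|y'|\lesssim\beta^2$ because $y'(s)=0$. By (3.9), it contributes $O(|\beta|\,\|\hat{\mathrm H}\psi\|_A)$. Since $\lambda\gtrsim1$ on both annuli, (3.8) follows.

If $s=0$, insert an auxiliary cutoff on $A=\{R<r<2R\}$. By (3.5) and (3.9), its contribution is $O(\|\hat{\mathrm H}\psi\|_A)$, which tends to zero with $R$. ∎

### 3.4. Geometric consistency

Let $\|f\|=1$, let $\phi=\phi^{m_h}$ solve (2.1), and put $B=\nabla^2\phi$. By (2.3), Sobolev embedding and (3.4),
$$
\|\nabla\phi\|_{C^{3/4}}+\|B\|_{H^1}+\|\omega^{-1/2}B\|\lesssim1. \tag{3.12}
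$$
Define $\Psi_v$ with $\mathbf q_v=\nabla\phi(v)$, and set
$$
w=\sum_v\chi_v(y_v-1)\,\mathbf q_v\cdot x,\qquad\Phi=\phi+w,
$$
$$
C=\sum_v\zeta_v\hat\nabla^2\Psi_v,\qquad Y=B+C,\qquad X=\hat\nabla^2\Phi-Y .
$$
The function $\Phi$ is our approximate solution on the polyhedron, and $Y$ is the leading part of its Hessian.

**Theorem 3.4 (geometric consistency with drag).** *We have $\Phi\in W$, and $\Phi\in H^2(\Gamma_h)$ in the exact case. For all $\psi\in W$ with $N(\psi)<\infty$,*
$$
\|\nabla w\|\lesssim\eta,\qquad\|\lambda^{1/2}X\|\lesssim\tau, \tag{3.13}
$$
$$
\big|\hat b(Y,\hat\nabla^2\psi)+(\nabla\phi,\nabla\psi)-(f,\operatorname{curl}\psi)\big|\lesssim\tau N(\psi), \tag{3.14}
$$
$$
\big|\hat b(Y,Y)+2\hat b(Y,X)+\|\nabla\phi\|^2-(f,\operatorname{curl}\phi)\big|\lesssim\tau^2 . \tag{3.15}
$$

*Proof.* *Step 1 (size of the corrector).* By (3.5) and (3.6),
$$
|\nabla w|\lesssim\min\{1,\eta(1+|\log\omega|)\},\qquad|\nabla^2w|+|C|\lesssim\tau/\omega .
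$$
Thus $\Phi\in W$, $\|\omega^{-1/2}\nabla w\|\lesssim\eta$ and $\|\omega^{1/2}C\|\lesssim\tau$.

Write $X=R+Z$, where $Z=\sum_v(\chi_v-\zeta_v)\hat\nabla^2\Psi_v$. The field $Z$ is supported in the discs $r\le4s_v$, where $|Z|\lesssim\eta/r$ and $\lambda\lesssim r/\varepsilon_v$. Hence
$$
\|\lambda^{1/2}Z\|^2\lesssim\eta^2\,\#\mathcal V\lesssim\tau^2 .
$$
For $r\le\rho/2$ we have $\Phi=\phi-\mathbf q_v\cdot x+\Psi_v$, and so
$$
R=(\hat\nabla^2-\nabla^2)(\phi-\mathbf q_v\cdot x)-\nabla^2(\mathbf q_v\cdot x)=O(\eta r^{-1/4}+h).
$$
Where $d\ge\rho/2$, every term in $R$ is $O(\tau)$. Thus $|R|\lesssim\tau\omega^{-1/4}$, and $\|\omega^{-1/2}R\|\lesssim\tau$. This proves (3.13).

In the exact case $Z=0$, and $C\in L^2$ by (3.6). Therefore $\Phi\in H^2(\Gamma_h)$.

*Step 2 (the drag term).* The scaled Sobolev and Poincaré inequalities give
$$
\|\nabla_x\phi-\mathbf q_v\|_{D_v}+|z_\phi(\rho)-\mathbf q_v|\lesssim h\|\nabla\phi\|_{H^2(D_v)}.
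$$
For the second term we used that the mean of an affine function over a disc is its value at the center. Since $\kappa_v\lesssim h^2$ and $g=|dx|^2+O(h^2)$ on $D_v$, summation gives
$$
(m_h\nabla\phi,\nabla\psi)=\sum_v\kappa_v\,\mathbf q_v\cdot z_\psi(\rho)+O(h)\|\nabla\psi\|, \tag{3.16}
$$
$$
(m_h\nabla\phi,\nabla\phi)=\sum_v\kappa_v|\mathbf q_v|^2+O(h^2). \tag{3.17}
$$

*Step 3 (first-order consistency).* By (3.1), (3.2), (3.12) and Lemma 3.2,
$$
|\hat b(B,\hat\nabla^2\psi)-b(B,\nabla^2\psi)|\lesssim\int|B|\big(\eta|\nabla^2\psi|+\tau\omega^{-1}|\nabla\psi|\big)\lesssim\tau N(\psi).
$$
Summing (3.8) over the vertices and using (3.16) gives
$$
\hat b(C,\hat\nabla^2\psi)=(m_h\nabla\phi,\nabla\psi)+O(\tau)N(\psi).
$$
Since $B\in L^5$, equation (2.1) extends by density to $\psi\in W^{2,5/4}(\gamma)$. Adding the two estimates proves (3.14).

*Step 4 (second-order consistency).* We have
$$
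\hat b(Y,Y)+2\hat b(Y,X)=\hat b(B,B)+\hat b(C,C)+2\hat b(C,X)+2\hat b(B,\hat\nabla^2\Phi-B).
$$
The first term is $\|\mathrm H\phi\|^2+O(\eta)$. By (3.7) and (3.17), the second is $(m_h\nabla\phi,\nabla\phi)+O(\tau^2)$.

For the third term,
$$
|\hat b(C,R)|\lesssim\|\omega^{1/2}C\|\,\|\omega^{-1/2}R\|\lesssim\tau^2 .
$$
The supports of $C$ and $Z$ meet only in the annuli $2s_v\le r\le4s_v$. Each annulus contributes $O(\eta^2)$, so $|\hat b(C,Z)|\lesssim\tau^2$.

In the last term, replacing $\hat b$ by $b$ costs $O(\eta\tau)$. By (3.1),
$$
\hat\nabla^2\Phi-B=\nabla^2w-\mathcal L(\nabla k,\nabla\phi)+O\big(\tau\omega^{-1}(|\nabla w|+\eta)\big).
$$
The pairing of $B$ with the remainder is $O(\eta\tau)$, by (3.12) and Step 1. Integration by parts gives
$$
|b(B,\nabla^2w)|=|(\operatorname{div}\mathrm H\phi,\nabla w)|\lesssim\eta,
$$
$$
|b(B,\mathcal L(\nabla k,\nabla\phi))|\lesssim\|k\|_\infty\|\mathrm H\phi\otimes\nabla\phi\|_{W^{1,1}}\lesssim\eta .
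$$
The vertices give no boundary terms, because $k$ is bounded and belongs to $W^{1,a}$ for $a<2$. Since $\eta\le\tau^2$, taking $\psi=\phi$ in (2.1) proves (3.15). ∎

## 4. The Morley element on refined polyhedra

Let $\Pi$ be the elementwise mean of a tensor field, taken in flat coordinates. It is a symmetric projection for $\hat b$. Let $\mathcal I:W\to V$ be the interpolant defined by the Morley degrees of freedom. In the exact case, $\Pi$, $\mathcal I$ and the operator $J$ below are the identity on the relevant spaces.

**Lemma 4.1 (weighted interpolation estimates).** *For each $T\in\mathcal T$,*
$$
\|\lambda^{-1/2}\Pi A\|_T\lesssim\|\lambda^{1/2}A\|_T,\qquad\|\lambda^{-1/2}(A-\Pi A)\|_T\lesssim h_T\|\lambda^{1/2}\hat\nabla A\|_T. \tag{4.1}
$$
*For $\psi\in W$, we have $\hat\nabla^2\mathcal I\psi=\Pi\hat\nabla^2\psi$ and*
$$
s_h(\mathcal I\psi,\mathcal I\psi)^{1/2}+h^{-1}\|\nabla(\psi-\mathcal I\psi)\|\lesssim\|\lambda^{1/2}(\hat\nabla^2\psi-\Pi\hat\nabla^2\psi)\|. \tag{4.2}
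$$

*Proof.* By shape regularity, $\lambda\eqsim1$ on elements that contain no point of $\mathcal V$. On the other elements, $\lambda$ vanishes linearly at such points. Scale $T$ to unit size. The first bound in (4.1) holds because $\lambda^{-1}$ is integrable. The second follows from Hardy's inequality and
$$
\|A-\Pi A\|_{L^2}\lesssim\|\hat\nabla A\|_{L^1}\lesssim\|\lambda^{1/2}\hat\nabla A\|.
$$
The mean Hessian on $T$ is determined by the edge means of the gradient, and hence by the Morley degrees of freedom. This gives $\hat\nabla^2\mathcal I\psi=\Pi\hat\nabla^2\psi$.

The interpolation error vanishes at the vertices of $T$. Its maximum and its $H^1$ norm are therefore bounded by the $L^{5/4}$ norm of its Hessian, and so by the weighted $L^2$ norm. Scaling back gives (4.2). ∎

We next bound the mismatch between neighboring polynomials. Let $\psi\in V$, write $\psi_T=\psi|_T$, and unfold the two elements $T,T'$ at an edge $e$. Take Cartesian coordinates centered at the midpoint of $e$, with the first axis along $e$. The Morley conditions give
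$$
\psi_T-\psi_{T'}=a_1(x_1^2-h_e^2/4)+a_2x_1x_2+a_3x_2^2 .
$$
The value jump controls $a_1$. The trace-free Hessians control $a_2$ and $a_1-a_3$. Put
$$
j_e=h_e^{-3/2}\|[\psi]\|_e+\|\hat{\mathrm H}\psi\|_{T\cup T'} .
$$
Then, within distance $O(h_e)$ of $e$,
$$
|\hat\nabla^i(\psi_T-\psi_{T'})|\lesssim h_e^{1-i}j_e\quad(i=0,1,2),\qquad\sum_ej_e^2\lesssim|||\psi|||^2. \tag{4.3}
$$

The following operator adapts the companion construction for the planar Morley element [22] to cone points.

**Lemma 4.2 (conforming relative).** *For each $\psi\in V$ there is $J\psi\in W$ such that*
$$
\Pi\hat\nabla^2J\psi=\hat\nabla^2\psi,\qquad N(J\psi)+h^{-1}\|\nabla(J\psi-\psi)\|\lesssim|||\psi||| .
$$

*Proof.* For each vertex $a$ of $\mathcal T$ we define a function $P_a$ on the elements around $a$. If $a\notin\mathcal V$, these elements form a flat patch, and we take $P_a=\psi_T$ for one of them. If $a\in\mathcal V$, we take
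$$
P_a=\sum_{T\ni a}\varphi_T(\vartheta)\,\psi_T .
$$
Here the $\varphi_T$ form a smooth angular partition of unity. Each $\varphi_T$ is supported in the sector of $T$ and the adjacent halves of its two neighbors, and $\psi_T$ is extended there by unfolding.

Put $J_0\psi=\sum_a\varphi_aP_a$, where the $\varphi_a$ form a smooth partition of unity subordinate to the open vertex patches of $\mathcal T$, with the natural scaling of derivatives. Let $j_T$ be the sum of the $j_e$ over the edges that meet $T$. The differences in (4.3) vanish at the common vertices, so on $T$
$$
|\hat\nabla(J_0\psi-\psi)|\lesssim j_T,\qquad|\hat\nabla^2(J_0\psi-\psi)|\lesssim\frac{j_T}{h_T\lambda}. \tag{4.4}
$$
The function $J_0\psi$ has the same vertex values as $\psi$. Add a multiple of a smooth bump near each edge midpoint, so as to restore the edge mean of the conormal derivative. The resulting function $J\psi$ still satisfies (4.4), and $\mathcal IJ\psi=\psi$. Now use Lemma 4.1, the bound $\int_T\lambda^{-1}\lesssim h_T^2$, and (4.3). ∎

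## 5. Error estimates

### 5.1. Consistency of the discrete problem

Let $U$ be the Piola transform induced by $F$. It carries tangential fields from $\gamma$ to $\Gamma_h$ and commutes with the curl. By Lemma 3.1, $U^*U=I+O(\eta)$ in operator norm.

We keep the notation of Section 3.4, and put $\Phi_h=\mathcal I\Phi$ and $l_h(\psi)=(Uf,\operatorname{curl}\psi)_{\Gamma_h}$.

**Lemma 5.1 (first- and second-order consistency).** *For all $\psi\in V$,*
$$
|a_h(\Phi_h,\psi)-l_h(\psi)|\lesssim\tau|||\psi|||. \tag{5.1}
$$
*Moreover,*
$$
|a_h(\Phi_h,\Phi_h)-(f,\operatorname{curl}\phi)|+|l_h(\Phi_h)-(f,\operatorname{curl}\phi)|\lesssim\tau^2. \tag{5.2}
$$

*Proof.* *Step 1 (projection errors).* We claim that
$$
\|\lambda^{-1/2}(Y-\Pi Y)\|+\|\lambda^{-1/2}\Pi X\|\lesssim\tau. \tag{5.3}
$$
In the exact case this is (3.13). In the discrete case, the bound for $\Pi X$ follows from (4.1) and (3.13).

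Next, $|\hat\nabla B|\lesssim|\nabla B|+\eta|B|/d$ and $h_T\lambda^{1/2}/d\le\lambda^{-1/2}$. So (4.1) and (3.12) give
$$
\|\lambda^{-1/2}(B-\Pi B)\|\lesssim h+\eta\lesssim\tau .
$$
By (3.6), the summand $C_v$ of $C$ at the vertex $v$ satisfies
$$
h_T\|\hat\nabla C_v\|_T\lesssim\eta\Big(\frac{h_T}{h_T+\operatorname{dist}(T,v)}\Big)^2 .
$$
By (2.5) and (4.1), $\|\lambda^{-1/2}(C-\Pi C)\|^2\lesssim\eta^2\,\#\mathcal V\lesssim\tau^2$. This proves (5.3).

Together with (4.2) and (3.13), it gives
$$
s_h(\Phi_h,\Phi_h)\lesssim\tau^2,\qquad\|\nabla(\Phi_h-\phi)\|\lesssim\eta. \tag{5.4}
$$

*Step 2 (proof of (5.1)).* By Lemmas 4.1 and 4.2 and by (5.3),
$$
\hat b(\hat\nabla^2\Phi_h,\hat\nabla^2\psi)=\hat b(\Pi Y+\Pi X,\hat\nabla^2J\psi)=\hat b(Y,\hat\nabla^2J\psi)+O(\tau)|||\psi||| .
$$
Apply (3.14) to $J\psi$. In the first-order terms, replacing $J\psi$ by $\psi$ costs $O(h)|||\psi|||$, and changing the metric costs $O(\eta)|||\psi|||$. The remaining terms are bounded by (5.4).

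*Step 3 (proof of (5.2)).* Since $\Pi$ is a symmetric projection,
$$
\hat b(\hat\nabla^2\Phi_h,\hat\nabla^2\Phi_h)=\hat b(Y,Y)+2\hat b(Y,X)-\hat b(Y-\Pi Y,\,Y-\Pi Y+2X)+\hat b(\Pi X,\Pi X).
$$
The last two terms are $O(\tau^2)$, by (5.3) and (3.13). Now (3.15), (5.4) and $\eta\le\tau^2$ give (5.2). ∎

### 5.2. The drag law

**Theorem 5.2 (drag law).** *Let $\Gamma_h$ be as in Section 2.3. Let $u_h=S_hf^e$ be either the exact Stokes velocity on $\Gamma_h$, or the stabilized Morley velocity on an admissible refinement. Define $m_h$ by (1.2) and (3.3), and assume $\|m_h\|_\infty\lesssim1$. Then, for every tangential $f\in L^2(\gamma)$,*
$$
\|u_h-(S^{m_h}f)^e\|_{L^2(\Gamma_h)}\lesssim\tau^2\|f\| .
$$
*In the standard case the assumption on $m_h$ always holds, and the bound is $O(h^2)\|f\|$, uniformly in all $\varepsilon_v\in[0,h]$.*

*Proof.* Let $\|f\|=1$, and first let $\phi_h$ solve (2.6) with load $Uf$. By (5.1), $|||\phi_h-\Phi_h|||\lesssim\tau$. By symmetry of $a_h$ and (5.2),
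$$
l_h(\phi_h)=2l_h(\Phi_h)-a_h(\Phi_h,\Phi_h)+|||\phi_h-\Phi_h|||^2=(f,S^{m_h}f)+O(\tau^2).
$$
The left side is $(f,U^*S_hUf)$. A self-adjoint operator has the same norm as its quadratic form, so
$$
U^*S_hU=S^{m_h}+O(\tau^2),\qquad S_h=US^{m_h}U^*+O(\tau^2). \tag{5.5}
$$
It remains to replace $U$ by the extension $\mathcal Ef=f^e$. By (2.4), $\mathcal E^*\mathcal E=I+O(\eta)$. By Lemma 3.1 and the embedding $H^2\subset C^{3/4}$,
$$
\|(U-\mathcal E)u\|\lesssim\big(\eta+(h\eta)^{3/4}\big)\|u\|_{H^2}\lesssim\eta\|u\|_{H^2}.
$$
Thus $(U-\mathcal E)S^{m_h}=O(\eta)$ by (2.3), and the adjoint obeys the same bound. It follows that $S_h=\mathcal ES^{m_h}\mathcal E^*+O(\tau^2)$. Multiplying on the right by $\mathcal E$ finishes the proof. ∎

### 5.3. Consequences

In this subsection $\eta=h^2$. Define the total drag and the error relative to the original problem (1.1) by
$$
\mathcal D=\sum_v\kappa_v,\qquad e_h=\sup_{\|f\|=1}\|S_hf^e-(Sf)^e\| .
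$$

**Corollary 5.3 (two-sided error bound).** *We have $e_h+h^2\eqsim\mathcal D+h^2$. If $\varepsilon_v\eqsim\varepsilon$ for all $v$, where $0\le\varepsilon\le h$, then*
$$
e_h+h^2\eqsim\min\{1,\ h^2(1+\log(h/\varepsilon))\}.
$$
*In particular, $e_h\to0$ if and only if $h^2\log(h/\varepsilon)\to0$.*

*Proof.* Write $m=m_h$, so that $\int m\eqsim\mathcal D$. By Theorem 5.2, the first claim follows from $\|S-S^m\|\eqsim\int m$, which we now prove.

We have $S-S^m=S^mmS$. By (2.3), both $S$ and $S^m$ map $L^2$ boundedly into $L^\infty$. This gives the upper bound.

For the lower bound, let $u_1,u_2,u_3$ be the curls of the three Cartesian coordinate functions, so that $\sum_i|u_i|^2=2$. Choose smooth $f_i$ with $Sf_i=u_i$. Then $S^m(f_i+mu_i)=u_i$, and
$$
\int_\gamma m|u_i|^2=\big(f_i+mu_i,\,(S-S^m)f_i\big)\lesssim\|(S-S^m)f_i\| .
$$
Summing over $i$ gives the lower bound.

For the second claim, note that $\kappa_v\eqsim\min\{|\delta_v|,\delta_v^2\log(h/\varepsilon_v)\}$ and $|\delta_v|\lesssim h^2$. This gives the upper bound. A closed surface in $\mathbb R^3$ has $K>0$ on some open set, so Lemma 3.1(c) gives $\sum_v|\delta_v|\gtrsim1$. By Cauchy–Schwarz, $\sum_v\delta_v^2\gtrsim h^2$. Since
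$$
\kappa_v\gtrsim\delta_v^2\min\{h^{-2},\log(h/\varepsilon_v)\},
$$
the lower bound follows. ∎

**Corollary 5.4 (the limit equation).** *Let $h\to0$. Along a subsequence, the measures with mass $\kappa_v$ at $v$ converge weakly to $m\,dA$ for some $m\in L^\infty(\gamma)$, and*
$$
\|u_h-(S^mf)^e\|\to0\qquad\text{for every }f .
$$
*For the exact polyhedral solutions, $m\ge|K|$. If the polyhedra are also convex, then $m=K$ and the whole sequence converges.*

*Proof.* The functions $m_h$ are bounded, so a subsequence converges weakly-$*$ to some $m$. The point measures have the same limit. We have
$$
\big(f',(S^{m_h}-S^m)f\big)=\int_\gamma(m-m_h)\,S^mf'\cdot S^{m_h}f .
$$
For $\|f\|,\|f'\|\le1$, the products $S^mf'\cdot S^{m_h}f$ lie in a compact subset of $L^1$, by (2.3). Hence $S^{m_h}\to S^m$ in norm, and Theorem 5.2 applies.

In the exact case $\kappa_v=|\delta_v|$. The remaining claims follow from Lemma 3.1(c), since $\delta_v\ge0$ on a convex polyhedron. ∎

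The coefficient $m_h$ depends only on edge lengths. On $\Gamma_h$ it equals $\kappa_v/(\pi\rho^2)$ on the intrinsic disc of radius $\rho$ about $v$. It can therefore be subtracted without any knowledge of $\gamma$.

**Corollary 5.5 (a uniformly second-order scheme).** *Replace $a_h$ in (2.6) by*
$$
a_h^c(\phi,\psi)=a_h(\phi,\psi)-(m_h\hat\nabla\phi,\hat\nabla\psi)_{\Gamma_h}.
$$
*This form is coercive. The resulting velocity $u_h^c$ for the load $f^e$ satisfies*
$$
\|u_h^c-(Sf)^e\|\lesssim h^2\|f\|,
$$
*on every admissible refinement and in the exact case.*

*Proof.* Write $m=m_h$. Multiplication by $m$ commutes with $U$, and (5.5) gives $U^{-1}S_hU=S^m+O(h^2)$. By (2.1),
$$
\|m^{1/2}S^mm^{1/2}\|\le\frac{\|m\|_\infty}{1+\|m\|_\infty}.
$$
So $\|m^{1/2}S_hm^{1/2}\|$ stays below one, uniformly. This is the coercivity of $a_h^c$.

The corrected solution operator is $S_h^c=(I-S_hm)^{-1}S_h$. On $\gamma$, we have $(I-S^mm)^{-1}=I+Sm$, which is bounded, and $(I-S^mm)^{-1}S^m=S$. Hence $U^{-1}S_h^cU=S+O(h^2)$. We pass from $U$ to $\mathcal E$ as in Theorem 5.2. ∎

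**Remark (size of the effect).** Under uniform refinement, the drag grows only logarithmically. Graded meshes reach an error of order one with polynomially many unknowns. Put $L=\log(h/\varepsilon)$ and take $h_T\eqsim\varepsilon+d/\sqrt L$. Such a mesh satisfies (2.5) and has $O(L^2)$ elements per vertex of $\Gamma_h$. The choice $L=h^{-2}$ gives $O(h^{-6})$ elements in total.

## 6. Examples and sharpness

### 6.1. Rigid rotation of the sphere

On the unit sphere, the fields $u_i$ from Corollary 5.3 are rigid rotations. They have zero strain, so $Su_i=u_i$. For convex inscribed polyhedra, Corollary 5.4 gives $m=1$. The exact polyhedral velocities for the load $u_i$ therefore converge to $u_i/2$.

The same loss appears gradually in the finite element solutions. Refine an inscribed polyhedron uniformly $\ell$ times without projecting the new points, where $\ell h^2\le1$. With $m=m_h$, we have $\|m\|_\infty\lesssim(\ell+1)h^2$ and
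$$
(u_i,(S-S^m)u_i)=\int m|u_i|^2-(mu_i,S^m(mu_i)).
$$
Since $\sum_i\|u_i\|^2=8\pi$, Theorem 5.2 shows that the mean relative loss of angular momentum is
$$
1-\frac1{8\pi}\sum_{i=1}^3(u_i^e,S_hu_i^e)_{\Gamma_h}=\frac{\ell\log2}{8\pi^2}\sum_v\delta_v^2+O(h^2+\ell^2h^4).
$$

### 6.2. Arbitrary polyhedra

The next result needs no shape regularity and no bound on the angle defects.

**Theorem 6.1 (the paradox is unavoidable).** *For every smooth closed connected $\gamma\subset\mathbb R^3$, there are a smooth force $f$ and a constant $c>0$ with the following property. Let $\Gamma_j$ be any polyhedral surfaces that admit homeomorphisms $F_j:\Gamma_j\to\gamma$ whose bi-Lipschitz constants tend to one. Let $U_j$ be the associated Piola transforms, and let $u_j$ be the exact Stokes velocity on $\Gamma_j$ for the load $U_jf$. Then*
$$
\liminf_{j\to\infty}\|u_j-U_jSf\|\ge c .
$$

*Proof.* Choose a smooth nonzero $\phi$ whose support lies in a small disc on which $K>0$. Put
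$$
f=\operatorname{curl}\big(\phi-\tfrac12\Delta\phi\big),\qquad Q=(f,\operatorname{curl}\phi)=\|\nabla\phi\|^2+\tfrac12\|\Delta\phi\|^2 .
$$
The variational principle on $\gamma$ and (2.2) give
$$
(f,Sf)\ge2Q-\|\mathrm H\phi\|^2-\|\nabla\phi\|^2=Q+\int_\gamma K|\nabla\phi|^2 .
$$
For $\psi\in H^2(\Gamma_j)$, integration by parts gives
$$
(U_jf,\operatorname{curl}\psi)=\big(\hat\nabla(\phi\circ F_j),\hat\nabla\psi\big)+\tfrac12\big((\Delta\phi)\circ F_j,\hat\Delta\psi\big).
$$
The vertices contribute nothing, since points have zero $H^1$ capacity. By Cauchy–Schwarz and Lemma 2.1,
$$
(U_jf,\operatorname{curl}\psi)^2\le(Q+o(1))\big(\|\hat{\mathrm H}\psi\|^2+\|\hat\nabla\psi\|^2\big).
$$
Taking $\psi$ to be the stream function of $u_j$ gives $(U_jf,u_j)\le Q+o(1)$. On the other hand, $(U_jf,U_jSf)\to(f,Sf)$. The claim follows with $c=\|f\|^{-1}\int_\gamma K|\nabla\phi|^2$. ∎

### 6.3. Inaccurate vertices

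We now consider the method of [10] without refinement, and allow errors of size $\xi$ in the vertex positions.

**Theorem 6.2 (the tolerance $h^{3/2}$).**

(a) *If the vertices lie within distance $O(\xi)$ of $\gamma$, where $h^2\le\xi\le h^{3/2}$, then*
$$
\|u_h-(Sf)^e\|\lesssim\xi^4h^{-6}\|f\| .
$$

(b) *Start from an inscribed polyhedron as in Section 2.3. Replace each face by the three lateral faces of the pyramid of height $\xi$ over its centroid, where $0<\xi\le ch$ and $c$ is small. On the resulting surface,*
$$
\|u_h\|\lesssim\xi^{-4}h^6\|f_h\| .
$$

For $h^{3/2}\ll\xi\ll h$, the surfaces in (b) converge to $\gamma$ together with their normals. Their Laplace–Beltrami solutions therefore converge [3], while the computed Stokes velocity tends to zero.

*Proof.* For (a), take $\eta=\xi^2/h^2$, so that $\tau^2=\xi^4h^{-6}$. Since $\varepsilon_v\eqsim h$, we have $\|m_h\|_\infty\lesssim\tau^2$. Hence $\|S-S^{m_h}\|\lesssim\tau^2$, and Theorem 5.2 applies.

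For (b), the defect at an apex $v$ is the area of the spherical triangle spanned by the three face normals. It is comparable to $\delta:=\xi^2/h^2$.

Let $\psi\in V$, and let $T$ be a face with apex $v$. Transporting the gradient at $v$ once around $v$ rotates it by $\delta_v$. By (4.3), it changes by $O(j_e)$ at each edge, so
$$
\delta\,|\hat\nabla\psi_T(v)|\lesssim\sum_{e\ni v}j_e .
$$
Let $v'$ be the apex of the face across the base edge of $T$. Let $j$ be the sum of the $j_e$ over that edge and the edges at $v$ and $v'$. After unfolding, (4.3) shows that $\hat\nabla\psi_T$ is $O(j/\delta)$ at both $v$ and $v'$, and these points are at distance $\eqsim h$.

Since also $h|\hat{\mathrm H}\psi_T|\lesssim j$, we obtain $h|\hat\Delta\psi_T|\lesssim j/\delta$. Hence $|\hat\nabla\psi|\lesssim j/\delta$ on $T$. Summing over the faces gives
$$
\|\hat\nabla\psi\|^2\lesssim h^2\delta^{-2}|||\psi|||^2 .
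$$
Take $\psi=\phi_h$ and use $|||\phi_h|||^2\le\|f_h\|\,\|u_h\|$. This gives $\|u_h\|\lesssim h^2\delta^{-2}\|f_h\|$, which is (b). ∎

## 7. Conclusion

The geometric error of surface Stokes flow on a polyhedron is, up to second order, a drag concentrated at the vertices and given by (1.2). At fixed resolution per face, the drag at a vertex is quadratic in its angle defect. This explains why the unrefined method on an inscribed polyhedron is of second order. At infinite resolution the drag is the absolute value of the defect, and the total no longer tends to zero.

The statements about exact polyhedral solutions do not depend on a discretization. They apply to the limit of any method that converges on a fixed polyhedron. The intermediate law has been proved here for the stabilized Morley method. Other elements, curved geometry of higher order, and the Navier–Stokes equations are not treated.

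## References

1. T. Jankuhn, M. A. Olshanskii and A. Reusken. Incompressible fluid problems on embedded surfaces: modeling and variational formulations. *Interfaces Free Bound.* 20 (2018), 353–377.
2. G. Dziuk. Finite elements for the Beltrami operator on arbitrary surfaces. *Lecture Notes in Math.* 1357 (1988), 142–155.
3. K. Hildebrandt, K. Polthier and M. Wardetzky. On the convergence of metric and geometric properties of polyhedral surfaces. *Geom. Dedicata* 123 (2006), 89–112.
4. Y. Berchenko-Kogan and E. S. Gawlik. Blow-up Whitney forms, shadow forms, and Poisson processes. *Results Appl. Math.* 25 (2025), 100529.
5. A. Bonito, A. Demlow and M. Licht. A divergence-conforming finite element method for the surface Stokes equation. *SIAM J. Numer. Anal.* 58 (2020), 2764–2798.
6. A. Demlow and M. Neilan. A tangential and penalty-free finite element method for the surface Stokes problem. *SIAM J. Numer. Anal.* 62 (2024), 248–272.
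7. M. Neilan and H. Wan. A $C^0$ interior penalty method for the stream function formulation of the surface Stokes problem. *ESAIM Math. Model. Numer. Anal.* 59 (2025), 1177–1211.
8. Y. Kone, M. Neilan and D. Poling. A divergence-free Scott–Vogelius finite element method for the surface Stokes problem. arXiv:2606.07840, 2026.
9. A. Demlow and O. Kilicer. Error analysis of penalized $H(\mathrm{div})$-conforming finite element methods for surface Stokes problems. arXiv:2609.28729, 2026.
10. S. Wu and H. Zhou. Stabilized Morley FEM for surface Stokes in stream-function formulation: optimal convergence via a new geometric estimate. arXiv:2607.26664, 2026.
11. H. Hardering, S. Praetorius and G. Zavalani. Odd behaviour of even geometries: an explanation for superconvergent geometric consistency errors. arXiv:2607.29466, 2026.
12. I. Babuška and J. Pitkäranta. The plate paradox for hard and soft simple support. *SIAM J. Math. Anal.* 21 (1990), 551–576.
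13. S. Bartels and P. Tscherner. Necessary and sufficient conditions for avoiding Babuška's paradox on simplicial meshes. *IMA J. Numer. Anal.* 45 (2025).
14. D. Cioranescu and F. Murat. A strange term coming from nowhere. In *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997, 45–93.
15. G. Allaire. Homogenization of the Navier–Stokes equations in open sets perforated with tiny holes I. *Arch. Rational Mech. Anal.* 113 (1991), 209–259.
16. A. Laptev and T. Weidl. Hardy inequalities for magnetic Dirichlet forms. *Oper. Theory Adv. Appl.* 108 (1999), 299–305.
17. J. Desbois, C. Furtlehner and S. Ouvry. Random magnetic impurities and the Landau problem. *Nuclear Phys. B* 453 (1995), 759–776.
18. A. Ataei, D. Lundholm and T. Girardot. Microscopic derivation of the stationary Chern–Simons–Schrödinger equation for almost-bosonic anyons. Preprint, 2025.
19. J.-D. Debus, M. Mendoza, S. Succi and H. J. Herrmann. Energy dissipation in flows through curved spaces. *Sci. Rep.* 7 (2017), 42350.
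20. J. Cheeger. A vanishing theorem for piecewise constant curvature spaces. *Lecture Notes in Math.* 1201 (1986), 33–40.
21. R. R. Coifman and C. Fefferman. Weighted norm inequalities for maximal functions and singular integrals. *Studia Math.* 51 (1974), 241–250.
22. D. Gallistl. Morley finite element method for the eigenvalues of the biharmonic operator. *IMA J. Numer. Anal.* 35 (2015), 1779–1811.
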